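\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Var}{Var}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}\,}
\def\P{\mathbb{P}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\wf{\widehat f}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Limit Laws for Least Energy Approximation\\ with a General Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least energy needed to follow a function $B$ on $[0,T]$ under a penalty $Q$ is
\[
 \LL_T=\min_f\int_0^T\left[f'(t)^2+Q(f(t)-B(t))\right]dt .
\]
Kabluchko and Lifshits found $\lim T^{-1}\E\LL_T$ for quadratic $Q$ and square integrable $B$ with stationary increments. We treat penalties that need not be convex or smooth, and we find the limit laws of $\LL_T$.

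For an arbitrary L\'evy process and a penalty of regular polynomial growth we give necessary and sufficient conditions for linear growth and for the central limit theorem. Otherwise $\LL_T$ has the same limit laws as an explicit subordinator, subject to a sharp tail condition if $Q$ is subquadratic. This proves a conjecture of Kabluchko and Lifshits on stable processes. For a class of Gaussian processes containing all fractional Brownian motions with $0<H<1$, either the central limit theorem holds or the leading fluctuations do not depend on the penalty.
\end{abstract}

\noindent\textbf{AMS Mathematics Subject Classification:} Primary: 60F05; Secondary: 60G51, 60G15, 60G10, 49J55.
\medskip

\noindent\textbf{Key words and phrases:} least energy approximation, non-convex penalty, L\'evy process, stable subordinator, fractional Brownian motion, taut string.

\section{Introduction}

A function that follows a rough target $B$ spends kinetic energy $\int f'^2$ and pays a penalty $\int Q(f-B)$ for its errors. We study the minimal total cost $\LL_T$ on a long interval $[0,T]$ when $B$ is random.

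Two penalties have been studied in detail. The first confines $f$ to a strip around $B$ and leads to the {\it taut string}. For the Wiener process, Lifshits and Setterqvist \cite{LS} proved a law of large numbers for its energy, Schertzer \cite{Sch} proved a central limit theorem, and Lifshits and Podchishchailov \cite{LPo} computed the limiting constant.

The second is $Q(x)=x^2$, for which the minimizer is linear in $B$. The main theorem of Kabluchko and Lifshits \cite[Theorem 3.1]{KL} says that $T^{-1}\E\LL_T$ converges to an explicit constant $\CC$ if $B$ has wide-sense stationary increments. For other linear and adaptive problems see \cite{IKL,KL2}. Two questions were raised in \cite{KL}. One is to handle general penalties and to find a stationary approximation for them. The other is the conjecture that, for an $\alpha$-stable L\'evy process, $\LL_T$ behaves like an $\alpha/2$-stable subordinator on the scale $T^{2/\alpha}$.

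We address both questions and go beyond the first order. For a L\'evy process the answer is governed by the energy of an isolated jump of large size $r$, which is asymptotic to
\[
 2\inf_y\int_y^{y+|r|}\sqrt{Q(x)}\,dx .
\]
For example, let $Q(x)\sim|x|^a$ at infinity, with any $a>0$. Theorem \ref{t:levy} shows that $\LL_T$ grows linearly if and only if $\E|B(1)|^{1+a/2}<\infty$, and that the central limit theorem with normalization $\sqrt T$ holds if and only if $\E|B(1)|^{2+a}<\infty$. Otherwise $\LL_T$ has the same limit laws as the sum of the energies of the jumps. This needs no regular variation of the L\'evy measure. For $a<2$ it needs the tail of that measure to be $o(x^{a/2-1})$, and this condition is sharp. The conjecture of \cite{KL} is the case $a=2$ of Corollary \ref{c:stable}.

For Gaussian processes we need no growth condition on $Q$, and taut strings are included. Theorem \ref{t:gauss} shows that, after centering, $\LL_T$ differs from $\sum_{j<T}(B(j+1)-B(j))^2$ by $O(\sqrt T)$. For fractional Brownian motion the limit is thus normal if $H\le3/4$ and Rosenblatt if $H>3/4$. For $H\ge3/4$ even its variance is the same for all penalties.

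For quadratic $Q$ such results are suggested by the known limit theorems for sums of squares \cite{DR,BM,Taqqu}. In general there is no formula for the minimizer, and it need not be unique, so we compare energies directly. The use of free and fixed endpoints to get super- and subadditivity follows \cite{LS}. Other borrowed tools are credited where they appear.

Section \ref{s:det} contains the deterministic estimates. Section \ref{s:stat} gives the first order result and a stationary approximation for an arbitrary penalty. Sections \ref{s:levy} and \ref{s:gauss} contain the main results.

\section{Least energy: deterministic estimates}\label{s:det}

A {\it penalty} is a lower semicontinuous function $Q:\R\to[0,\infty]$ with $Q(x)\to\infty$ as $|x|\to\infty$. The {\it strip penalty} equals $0$ on $[-1,1]$ and $\infty$ elsewhere. For a c\`adl\`ag function $B$ on $\R$ and a compact interval $I$ put
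\[
 \EE_I(f)=\int_I\left[f'^2+Q(f-B)\right],\qquad
 \LL(I)=\LL(I;B)=\min_f\EE_I(f),\qquad \LL_T=\LL[0,T],
\]
where $f$ is absolutely continuous. The energy is jointly lower semicontinuous in $(f,B)$ and its sublevel sets in $f$ are compact in the uniform norm. Hence a minimizer exists and can be chosen measurably in $B$.

The value $\LL(I)$ depends only on the increments of $B$ in $I$, and $\LL$ is superadditive. For a function $F$ of an interval, we call $F[s,u]-F[s,t]-F[t,u]$ a {\it defect} of $F$ at $t$. Positive constants $c,C$ may change from line to line.

If $\EE_{[0,1]}(f)\le K$, then $f$ oscillates by at most $\sqrt K$, and each subinterval of length $1/4$ contains a point where $Q(f-B)\le4K$. Therefore
\begin{equation}\label{osc}
 \LL([0,1];B)\to\infty\quad\text{as}\quad
 \inf\left\{|B(t)-B(s)|:\ s\in[0,\tfrac14],\ t\in[\tfrac12,\tfrac34]\right\}\to\infty .
\end{equation}

\subsection{Fixing an endpoint}

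Fix a {\it reference path} $g$, that is, a locally absolutely continuous function on $\R$ with locally square integrable derivative. For $R>0$ let
\[
 Q_R^-(t)=\inf_{|y|\ge R}Q(g(t)-B(t)+y),\qquad
 Q_R^+(t)=\sup_{|y|\le R}Q(g(t)-B(t)+y).
\]

\begin{prop}\label{p:pin}
Let $Q$ be locally bounded. Any $f$ of finite energy on $[s,s']$ can be replaced by $\tilde f$ with $\tilde f(s)=g(s)$ and $\tilde f(s')\in\{f(s'),g(s')\}$, increasing the energy by at most
\[
 G_s=\sup_{t\ge s+1}\Big\{\EE_{[s,t]}(g)+\int_{t-1}^t(g'^2+2R^2+Q_R^+)-\int_{s+1}^tQ_R^-\Big\}.
\]
For the strip penalty the same holds with $G_s=\int_s^{s+1}(|g'|+\pi)^2$, provided that $|g-B|\le1$ and $s'\ge s+1$.
\end{prop}

We call this operation {\it pinning}. It has a mirror version at $s'$, and the two ends can be pinned one after the other.

\begin{proof}
Let $t$ be the first point of $[s+1,s']$ where $|f-g|\le R$. Take $\tilde f=g$ on $[s,t-1]$, take $\tilde f=f$ on $[t,s']$, and let $\tilde f-g$ be linear in between. The positive terms in braces bound $\EE_{[s,t]}(\tilde f)$, while $\EE_{[s,t]}(f)\ge\int_{s+1}^tQ_R^-$. If there is no such point, take $\tilde f=g$ and $t=\max(s',s+1)$.

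For the strip penalty let $s=0$. Put $\tilde f=g+(f-g)\sin\theta$ on $[0,1]$, where $\theta=\pi t/2$, and $\tilde f=f$ afterwards. This path stays in the strip. Since $|f-g|\le2$, the Cauchy--Schwarz inequality gives, on $[0,1)$,
\[
 \tilde f'^2\le f'^2+\Big(\frac{1-\sin\theta}{\cos\theta}\,g'+\frac\pi2(f-g)\Big)^2\le f'^2+(|g'|+\pi)^2. \qedhere
\]
\end{proof}

\subsection{Energy of a jump}

We call a penalty {\it regular} if it is locally bounded and $Q(x)\sim q(x)$ as $|x|\to\infty$, where $q$ is positive outside the origin and, for some $a_2\ge a_1>0$,
\begin{equation}\label{reg}
 \lambda^{a_1}q(x)\le q(\lambda x)\le\lambda^{a_2}q(x),\qquad q(-x)\le Cq(x),\qquad x\in\R,\ \lambda\ge1 .
\end{equation}
Every finite convex penalty with $Q(\pm2x)\le C(1+Q(x))$ is regular. So is every locally bounded penalty that is regularly varying with positive index at $\pm\infty$ and satisfies $Q(-x)\asymp Q(x)$ there. Note that $q(x+y)\le C(q(x)+q(y))$.

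An error of size $x>0$ has a natural time scale and energy scale,
\[
 \tau(x)=x/\sqrt{q(x)},\qquad \psi(x)=x\sqrt{q(x)}=\tau(x)q(x).
\]
Define the energy of a jump by
\[
 \Phi(r)=2\min_y\int_y^{y+|r|}\sqrt{q(x)}\,dx .
\]
Then $\Phi(r)\asymp\psi(|r|)$. For $q(x)=x^2$ we have $\Phi(r)=r^2/2$.

Let $e\ge1+g'^2+q(g-B)$ be a locally integrable function. Define the local scale $W(t)>0$ by
\begin{equation}\label{W}
 q(W(t))=\sup_{h>0}\frac1{2h}\int_{t-h}^{t+h}e ,
\end{equation}
and write $D_{t,r}\LL(I)=\LL(I;B+r{\bf 1}_{[t,\infty)})-\LL(I;B)$.

\begin{prop}\label{p:jump}
Let $Q$ be regular, $t\in I$ and $W(t)<\infty$. The following statements hold with constants that do not depend on $B,g,e,I,t,r$.

{\rm(i)} Pinning at $t$ costs at most $C\psi(W(t))$. Hence any defect of $\LL$ at $t$ is at most $C\psi(W(t))$.

{\rm(ii)} With $\rho=\max(W(t),|r|)$, we have $|D_{t,r}\LL(I)|\le C(|r|/\rho)^{2/3}\psi(\rho)$.

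{\rm(iii)} For each $\eps>0$ there is $\delta\in(0,1)$ such that
$|D_{t,r}\LL(I)-\Phi(r)|\le\eps\psi(|r|)$
whenever $W(t)\le\delta|r|$ and ${\rm dist}(t,\partial I)\ge\tau(|r|)/\delta$.
\end{prop}

\begin{proof}
Let $t=0$, and take $r=0$ in (i). Measure space, time and energy in the units $\rho$, $\tau(\rho)$ and $\psi(\rho)$. Then $Q$ and $q$ become $Q(\rho\,\cdot)/q(\rho)$ and $q(\rho\,\cdot)/q(\rho)$, and $e$ is divided by $q(\rho)\ge1$. Now $q(1)=1$, while \eqref{reg} and the bounds $q/2-C\le Q\le2q+C$ keep their constants. Moreover, $|r|\le1$ and
\begin{equation}\label{N}
 \int_{-h}^h\left[g'^2+q(g-B)\right]\le Kh,\qquad h>0,
\end{equation}
with $K=2$. In the proofs of (i) and (ii) we use only \eqref{N} with some fixed $K$.

(i) We have
\[
 Q_R^-\ge cq(R)-C(1+q(g-B)),\qquad Q_R^+\le C(1+q(R)+q(g-B)).
\]
For a large $R$ depending on $K$, it follows that $G_s\le C$ for all $|s|\le1$. The same is true for the mirror version.

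(ii) Let $f$ be a minimizer on $I$ and let $J=I\cap[-1,1]$. Compare $f$ with the path that equals $g$ on $J$ and is obtained from $f$ by pinning on the components of $I\setminus J$. Pinning is needed only if $|J|\ge1$, so $\EE_J(f)\le C|J|$. Thus $\int_J[(f-g)'^2+q(f-g)]\le C|J|$, which implies $|f-g|\le C$ on $J$.

Put $\ell=|r|^{2/3}$ and $B^*=B+r{\bf 1}_{[0,\infty)}$. If $|I|<\ell$, the path $g$ shows that $\LL(I;B^*)\le C\ell$. Otherwise take an interval $J'\subset J$ of length $\ell$ containing $0$. Add to $f$ the continuous function that is $0$ to the left of $J'$, is $r$ to the right of $J'$, and is linear on $J'$. The integrand changes only on $J'$, so
\[
 \LL(I;B^*)-\LL(I;B)\le\frac{r^2}{\ell}+\frac{2|r|}{\sqrt\ell}\,\|f'\|_{L_2(J)}+C\int_{J'}(1+q(g-B))\le C|r|^{2/3}.
\]
The target $B^*$ with the reference path $g(s)+r\min(s_+,1)$ satisfies \eqref{N} with a larger $K$. Adding the jump $-r$ to $B^*$ gives the opposite inequality.

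(iii) Now $|r|=1$, and the averages of $e$ over $[-h,h]$ are at most $\delta^{a_1}$. Fix $A>2$. Below, $o(1)$ refers to $\delta\to0$ and is uniform in all the data. By the weak type maximal inequality there are points $s_\pm$ with $\pm s_\pm\in[A,A+1]$ at which the maximal function of $e$ is $o(1)$. By (i), pinning at these points costs $o(1)$.

Let $J=[s_-,s_+]$, and let $\Sigma$ be the sum of the least energies on the two components of $I\setminus J$. This sum is the same for $B$ and $B^*$. Since $\EE_J(g)\le C\int_Je=o(1)$, we have $\LL(I;B)=\Sigma+o(1)$.

For the target $B^*$ write $f=g+r{\bf 1}_{[0,\infty)}+y$, where $y$ has the jump $-r$ at $0$. Up to $o(1)$, the difference $\LL(I;B^*)-\Sigma$ lies between the least energy on $J$ with free ends and that with $y(s_\pm)=0$. By \eqref{reg} and $Q\sim q$, for each $\eta>0$
\[
 \left|f'^2+Q(f-B^*)-y'^2-q(y)\right|\le\eta\,(y'^2+q(y))+C_\eta\,e .
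\]
This holds in the original units and is invariant under our scaling. So it remains to show that both minima of $\int_J[y'^2+q(y)]$, with free and with zero ends, tend to $\Phi(r)$ as $A\to\infty$.

We use the inequality $y'^2+q(y)\ge2|y'|\sqrt{q(y)}$, as in the theory of phase transitions \cite{Mod}. If the integral is at most $C$, then on each side of $0$ there is a point where $q(y)\le C/A$. Hence, up to an error vanishing as $A\to\infty$, the integral is at least
\[
 2\Big|\int_0^{y(0-)}\sqrt q\,\Big|+2\Big|\int_0^{y(0+)}\sqrt q\,\Big|\ge\Phi(r).
\]
Conversely, the optimal interval in the definition of $\Phi$ contains $0$. Take its endpoints as $y(0\pm)$. On each side move $y$ towards $0$ with speed $\sqrt{q(y)}$ for time $A-1$. This costs at most $\Phi(r)$ in total and ends with $q(y)\le C/A$. Then go linearly to $0$ in unit time, at a cost vanishing as $A\to\infty$. All errors are uniform because of \eqref{reg} and $q(1)=1$.
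\end{proof}

\section{Application to processes with stationary increments}\label{s:stat}

\subsection{First order behavior}

From now on $B(t)$, $t\in\R$, is a c\`adl\`ag process with $B(0)=0$ and strictly stationary increments: $\theta_sB:=B(s+\cdot)-B(s)$ has the law of $B$ for every $s$. A {\it stationary approximation} is a locally absolutely continuous process $\wf$ such that $\wf(t)=B(t)+X(\theta_tB)$ a.s.\ for every $t$, where $X$ is a measurable functional.

\begin{thm}\label{t:lln}
For every penalty,
\[
 \lim_{T\to\infty}T^{-1}\E\LL_T=\CC:=\sup_{T>0}T^{-1}\E\LL_T\in[0,\infty],
\]
and $T^{-1}\LL_T$ converges a.s.\ to a variable with mean $\CC$. If $\CC<\infty$, the convergence also holds in $L_1$, and there is a stationary approximation $\wf$ such that
\[
 \E\EE_{[0,1]}(\wf)=\CC,\qquad T^{-1}\big(\EE_{[0,T]}(\wf)-\LL_T\big)\to0\quad\text{a.s.\ and in }L_1 .
\]
\end{thm}

The convergence is an instance of Kingman's theorem. The construction of $\wf$ is given in Section \ref{s:add}. We say that {\it the central limit theorem holds} if $\CC<\infty$ and
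\begin{equation}\label{clt}
 \E\LL_T=\CC T+O(1),\qquad \frac{\Var\LL_T}T\to\sigma^2\in(0,\infty),\qquad
 \frac{\LL_T-\CC T}{\sqrt T}\Rightarrow N(0,\sigma^2).
\end{equation}

\begin{rem}
The remainder $O(1)$ cannot be improved. Let $Q(x)=x^2$, and assume only wide-sense stationarity of the increments, as in \cite{KL}. The minimizer is obtained from $B$ by the symmetric kernel $R(s,t)=\cosh s\,\cosh(T-t)/\sinh T$, $s\le t$, which integrates to one in each variable. So $\LL_T=\iint_{s<t}R(s,t)(B(t)-B(s))^2\,ds\,dt$. With $v(h)=\E B(h)^2$ this gives
\begin{align*}
 \E\LL_T&=\int_0^Tv(h)\,\frac{(T-h)\cosh(T-h)+\sinh(T-h)}{2\sinh T}\,dh\\
 &=\CC T-\frac12\int_0^\infty(h-1)v(h)e^{-h}dh+O(T^2e^{-T}).
\end{align*}
For the Wiener process the constant term is $-1/2$.
\end{rem}

\subsection{Almost additive functionals}

Call a family $F_T$ {\it asymptotically normal} if $T^{-1}\Var F_T\to\sigma^2\in[0,\infty)$ and $(F_T-\E F_T)/\sqrt T\Rightarrow N(0,\sigma^2)$. This property is preserved under limits in the seminorm $\limsup_T(T^{-1}\Var F_T)^{1/2}$. We shall verify it by a well-known dyadic decomposition; see, for example, \cite[Section 4]{MS}.

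\begin{prop}\label{p:dyad}
Let $F(I)\in L_2$ be measurable with respect to $\sigma$-fields $\GG(I)$ that increase with $I$. Suppose that, for every integer $k\ge0$,
\begin{equation}\label{bessel}
 \Var\sum_j\xi_j\le K\sum_j\Var\xi_j
\end{equation}
for all finite sums of $\GG[j2^k,(j+1)2^k]$-measurable variables $\xi_j$. Let $d_k$ bound the $L_2$-norms of the defects of $F$ on intervals of length at most $2^k$. Put $\Sigma_m=\sum_jF([j2^m,(j+1)2^m]\cap[0,T])$, omitting degenerate intervals. Then
\[
 \Var\left(F[0,T]-\Sigma_m\right)\le2KT\Big(\sum_{k>m}2^{-k/2}d_k\Big)^2 .
\]
\end{prop}

\begin{proof}
The difference $\Sigma_k-\Sigma_{k-1}$ is the sum of the defects at the odd multiples of $2^{k-1}$ in $(0,T)$. There are at most $2T/2^k$ of them, and \eqref{bessel} applies. Sum the standard deviations over $k>m$.
\end{proof}

To prove $\sigma>0$ we use the following consequence of superadditivity. Suppose that $\E\LL_T=\CC T+O(1)$, and let a $\sigma$-field $\mathcal F_j$ be independent of $\LL[0,j]$ and of $\LL[j+1,n]$. Then
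\begin{equation}\label{pos}
 \E(\LL_n\,|\,\mathcal F_j)-\E\LL_n\ge\E(\LL[j,j+1]\,|\,\mathcal F_j)-C .
\end{equation}

\section{L\'evy processes: limit laws}\label{s:levy}

\subsection{Main result}

Let $B$ be a non-deterministic L\'evy process with L\'evy measure $\nu$, and put $\bar\nu(x)=\nu\{|r|\ge x\}$. Denote by $(t_i,r_i)$ the times and sizes of its jumps with $|r_i|>1$. For a regular penalty define
\[
 S_T=\sum_{0<t_i\le T}\Phi(r_i),\qquad U_T=\Big(\sum_{0<t_i\le T}\Phi(r_i)^2\Big)^{1/2}.
\]
We shall use the tail condition
\begin{equation}\label{tail}
 \tau(x)\,\bar\nu(x)\to0,\qquad x\to\infty .
\end{equation}
It holds automatically if $Q$ grows at least quadratically. It also holds if $\E|B(1)|<\infty$, and in particular if $\int_{|r|>1}\Phi\,d\nu<\infty$.

\begin{thm}\label{t:levy}
Let $Q$ be a regular penalty.

{\rm(a)} $\CC<\infty$ if and only if $\int_{|r|>1}\Phi\,d\nu<\infty$.

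{\rm(b)} The central limit theorem \eqref{clt} holds if and only if $\int_{|r|>1}\Phi^2d\nu<\infty$.

{\rm(c)} If $\int_{|r|>1}\Phi^2d\nu=\infty$ and \eqref{tail} holds, there are constants $c_T$ such that
\begin{equation}\label{imit}
 \frac{\LL_T-S_T-c_T}{U_T}\to0\quad\text{in probability.}
\end{equation}
Moreover, along any sequence $T\to\infty$ and for any constants $a_T$ and $b_T>0$, the variables $(\LL_T-a_T)/b_T$ converge in law if and only if $(S_T+c_T-a_T)/b_T$ do, and the limits coincide.

{\rm(d)} If $\tau$ is non-decreasing and \eqref{tail} fails, then \eqref{imit} fails for every choice of $c_T$.
\end{thm}

\begin{cor}\label{c:stable}
Let $B$ be $\alpha$-stable, $0<\alpha<2$, and let $Q$ be a locally bounded penalty with $Q(x)\sim|x|^a$, $a>0$. Put $\gamma=1+a/2$, so that $\Phi(r)=\frac4\gamma|r/2|^\gamma$. Let $Y$ be an $\alpha/\gamma$-stable L\'evy process with L\'evy measure $\nu\circ\Phi^{-1}$, strictly stable if $\alpha\ne\gamma$. The following limits hold, those for processes in the sense of finite-dimensional distributions.
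\begin{enumerate}
\item If $\alpha>\gamma$, then $T^{-\gamma/\alpha}(\LL_{sT}-\CC sT)\Rightarrow Y(s)$.
\item If $\alpha=\gamma$, then $T^{-1}(\LL_T-a_T)\Rightarrow Y(1)$ for some constants $a_T$.
\item If $1-a/2<\alpha<\gamma$, then $\LL_T=S_T+o_\P(T^{\gamma/\alpha})$ and $T^{-\gamma/\alpha}\LL_{sT}\Rightarrow Y(s)$. Here $Y$ is a subordinator.
\item If $\alpha\le1-a/2$ and $B$ is strictly stable, then $T^{-1-a/\alpha}\LL_T$ converges in law. The limit is $\min_f\int_0^1[f'^2+|f-B|^a]$ if $\alpha=1-a/2$, and $\min_{y\in\R}\int_0^1|y-B|^a$ if $\alpha<1-a/2$.
\end{enumerate}
\end{cor}

For $a=2$ every $\alpha\in(0,2)$ falls into case 3. This is the conjecture of \cite{KL}.

\subsection{A reference path}

We use two facts about a Poisson process $\Pi$ with intensity $\mu$; see \cite[Chapters 4 and 18]{LP}. The Mecke formula states that $\E\sum_{x\in\Pi}h(x,\Pi\setminus\{x\})=\int\E h(x,\Pi)\,\mu(dx)$ for $h\ge0$. The Poincar\'e inequality states that $\Var F(\Pi)\le\int\E(F(\Pi\cup\{x\})-F(\Pi))^2\mu(dx)$ for integrable $F$.

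Assume \eqref{tail} in this subsection. Put
\[
 m(h,u)=\int_{1<|r|\le u}h(|r|)\,\nu(dr),\qquad A_u=1+m(\psi,u),\qquad M_u=1+m(\psi^2,u).
\]
By \eqref{tail} and \eqref{reg}, $\int_{1<|r|\le x}|r|\,d\nu\le\bar\nu(1)+\int_1^x\bar\nu=o(\sqrt{q(x)})$. Consequently, as $x\to\infty$,
\begin{equation}\label{mh}
 m(h,x)=o\big(h(x)/\tau(x)\big)\qquad\text{if $h(x)/x$ is positive and non-decreasing.}
\end{equation}

For $u\ge1$ let $B^u$ be $B$ with the jumps of modulus greater than $u$ removed. We allow $u=\infty$ when $A_\infty<\infty$. For $B^1$ take the reference path $g_1(t)=\int_t^{t+1}B^1(s)\,ds$. For $B^u$ add to $g_1$ the jumps with $1<|r_i|\le u$, spreading each one linearly over $[t_i,t_i+\tau(|r_i|)]$. These intervals form a locally finite family. Put
\[
 N(t)=\sum|r_i|,\qquad \tilde N(t)=\sum\sqrt{q(|r_i|)},
\]
where the sums run over the intervals covering $t$. In \eqref{W} we may use the stationary process
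\[
 e_u=C\big(1+g_1'^2+q(g_1-B^1)+\tilde N^2+q(N)\big).
\]
Let $W_u$ be the corresponding local scale. Both $e_u$ and $W_u$ increase when jumps are added, and they have all moments if $u<\infty$. We omit the time argument under expectations.

\begin{prop}\label{p:mom}
Uniformly in $u$, we have $\E e_u\le CA_u$ and $\E(q\psi)(W_u)\le CM_u$.
\end{prop}

\begin{proof}
The sizes of the jumps whose intervals cover a given time form a Poisson process with intensity $\tau(|r|)\nu(dr)$ on $\{1<|r|\le u\}$. By \eqref{tail}, the sets $\{x<|r|\le2x\}$ have uniformly bounded mass. Let $b=\min(1,a_1/2)$. Minkowski's inequality over dyadic shells shows that every moment of
\[
 Z_r=1+\sum_{|r_i|\le|r|}|r_i/r|^b
\]
is bounded uniformly in $r$; the sum is over this Poisson process.

Suppose that $r$ is a point of largest modulus and $Z_r$ is computed from the other points. Then $N\le|r|Z_r$ and $\tilde N\le\sqrt{q(|r|)}\,Z_r$. Hence, for an increasing $h$ with $h(0)=0$ and $h(2y)\le Ch(y)$, the Mecke formula gives
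\[
 \E h(e_u)\le C\big(1+m(\tau\cdot(h\circ q),u)\big).
\]
The choice $h(y)=y$ proves the first bound. For the second take $h(y)=y^{3/2}q^{-1}(y)$, so that $h\circ q=q\psi$ and $\tau q\psi=\psi^2$. The maximal ergodic inequality gives
$\P(q(W_u)>2y)\le Cy^{-1}\E(e_u;\,e_u>y)$.
Multiplying by $h(y)$ and summing over $y=2^k$, we get $\E h(q(W_u))\le C\,\E h(e_u)$.
\end{proof}

We record three consequences. First, $M_u=o((q\psi)(u))$ by \eqref{mh}, so
\begin{equation}\label{Wsmall}
 W_u/u\to0\quad\text{in probability as }u\to\infty .
\end{equation}
Second, if $M_\infty=\infty$, then
\begin{equation}\label{littleo}
 \E h(W_u)=o(M_u)\quad\text{for every locally bounded $h\ge0$ with $h=o(q\psi)$ at infinity.}
\end{equation}
Third, let $v\le u$. The jumps of modulus greater than $v$ are independent of $B^v$. Separating their contribution to $N$ and $\tilde N$, we obtain
\begin{equation}\label{cond}
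 \E(e_u\,|\,B^v)\le C(e_v+A_u),\qquad
 \E(\psi(W_u)\,|\,B^v)\le C\big(\psi(W_v)+\E\psi(W_u)\big).
\end{equation}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{t:levy}(a)]
If $A_\infty<\infty$, then $\E\LL_T\le CT\,\E e_\infty\le CTA_\infty$.

Conversely, let $\CC<\infty$, and take $\wf$ and $X$ from Theorem \ref{t:lln}. Then $\E q(X)<\infty$. By the maximal ergodic inequality, $\Lambda=\sup_{t>0}|\wf(t)-\wf(0)|/t$ is in $L_2$. For $0\le t\le\tau(x)$,
\[
 \P(|B(t)|>3x)\le p(x):=2\P(|X|>x)+\P(\Lambda^2>q(x)),
\]
and $\int_1^\infty p(x)q(x)\,dx/x<\infty$. Etemadi's maximal inequality gives $\P(\sup_{[0,\tau(x)]}|B|>9x)\le3p(x)$. A jump of modulus at least $19x$ forces this event, so
\[
 1-\exp(-\tau(x)\bar\nu(19x))\le3p(x).
\]
Thus $\tau(x)\bar\nu(19x)\le6p(x)$ for large $x$. Hence $\int_1^\infty\psi(x)\bar\nu(19x)\,dx/x<\infty$, which means $A_\infty<\infty$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t:levy}(b)]
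Let $M_\infty<\infty$ and $W=W_\infty$. Then $\E\psi(W)<\infty$, so the defects of $\LL$ have bounded means. Thus $\E\LL_T$ is superadditive and $\E\LL_T+C$ is subadditive, whence $\E\LL_T=\CC T+O(1)$.

For finite $v$ put $F_v(I)=\E(\LL(I)\,|\,B^v)$. By \eqref{cond} and Proposition \ref{p:jump}(i), $F_v(I)\in L_2$ and the defects of $F_v$ are bounded in $L_2$. Proposition \ref{p:dyad} applies with $K=1$, by independence of increments. Each $\Sigma_m$ is a sum of i.i.d.\ variables and one remainder term. Letting $m\to\infty$, we see that $F_v[0,T]$ is asymptotically normal.

Apply the Poincar\'e inequality conditionally on $B^v$. By Proposition \ref{p:jump}(ii),
\[
 \frac{\E(\LL_T-F_v[0,T])^2}T\le C\,\E\!\int_{|r|>v}\Big[\psi(|r|)^2+\psi(W)^2\Big(\frac{|r|}W\Big)^{4/3}{\bf 1}_{\{|r|\le W\}}\Big]\nu(dr).
\]
For $v=1$ the right side is at most $C(M_\infty+\E(q\psi)(W))<\infty$, by \eqref{mh} with $h(x)=x^{4/3}$. So it tends to $0$ as $v\to\infty$, and $\LL_T$ is asymptotically normal.

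Finally, let $\mathcal F_j$ be generated by the increments on $[j,j+1]$. By independence and \eqref{pos},
\[
 \Var\LL_n\ge\sum_{j=0}^{n-1}\Var\E(\LL_n\,|\,\mathcal F_j)\ge n\,\E(\LL_1-C)_+^2 .
\]
A non-degenerate infinitely divisible law has unbounded support. Applied to $B(1/2)-B(1/4)$, together with \eqref{osc}, this shows that $\LL_1$ is unbounded. Hence $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:levy}(c) and of necessity in (b)]
Assume \eqref{tail} and $M_\infty=\infty$. Put $R_T=\LL_T-S_T$, and let $R_T^u$ be the same difference for $B^u$.

{\it Step 1.} We show that
\begin{equation}\label{varR}
 \Var R_T^u=o(TM_u)\qquad\text{if }T,u\to\infty\text{ and }\tau^*(u):=\max_{[1,u]}\tau=o(T).
\end{equation}
Conditionally on $B^1$, the Poincar\'e inequality gives
\[
 \E\Var(R_T^u\,|\,B^1)\le\E\int_0^T\!\!\int_{1<|r|\le u}\big(D_{t,r}\LL([0,T];B^u)-\Phi(r)\big)^2\nu(dr)\,dt .
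\]
Take $\eps$ and $\delta$ as in Proposition \ref{p:jump}(iii). Where $W_u(t)>\delta|r|$, the integrand is at most $C_\delta\,\psi(W_u(t))^2(|r|/W_u(t))^{4/3}$, by Proposition \ref{p:jump}(ii). By \eqref{mh} and \eqref{littleo}, this region contributes $o(TM_u)$. Where $W_u(t)\le\delta|r|$ and $t$ is within $\tau(|r|)/\delta$ of an endpoint, the integrand is at most $C\psi(|r|)^2$. This contributes at most $C\delta^{-1}\tau^*(u)M_u=o(TM_u)$. The remaining region contributes at most $\eps^2TM_u$.

It remains to bound the variance of $\E(R_T^u\,|\,B^1)$. It equals $\Var F[0,T]$, where $F(I)=\E(\LL(I;B^u)\,|\,B^1)$. By \eqref{cond}, $\|F(I)\|_2\le CA_u|I|$, and in Proposition \ref{p:dyad} we may take
$d_k=C\min(2^kA_u,\E\psi(W_u))$.
Summing two geometric series gives
\[
 \Var F[0,T]\le CT\big(A_u^2+A_u\,\E\psi(W_u)\big).
\]
For every fixed $x$ we have $A_u\le A_x+(\bar\nu(x)M_u)^{1/2}$, so $A_u^2=o(M_u)$. Also, for any $\delta\in(0,1)$,
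\[
 A_u\,\psi(W_u)\le\psi(W_u)\big(1+m(\psi,W_u/\delta)\big)+\delta M_u .
\]
By \eqref{mh} and \eqref{littleo}, the first term has mean $o(M_u)$. This proves \eqref{varR}.

{\it Step 2.} Fix $K\ge1$ and take $u=u_T=\sup\{x:T\bar\nu(x)\ge K\}$. Then $u\to\infty$ and
\[
 T\nu\{|r|>u\}\le K\le T\bar\nu(u).
\]
For $x\le u$ we have $\tau(x)\le T\tau(x)\bar\nu(x)$, so \eqref{tail} gives $\tau^*(u)=o(T)$.

Let $Z=\sum_{0<t_i\le T}\psi(\min(|r_i|,u))^2$. Then $U_T^2\ge cZ$ and $\E Z\ge\max(T(M_u-1),K\psi(u)^2)$. Moreover, $\Var Z\le\psi(u)^2\,\E Z\le(\E Z)^2/K$. By Chebyshev's inequality and \eqref{varR}, for every $\eta>0$,
\begin{equation}\label{step2}
 \limsup_{T\to\infty}\P\big(|R_T^u-\E R_T^u|>\eta U_T\big)\le4/K .
\end{equation}

{\it Step 3.} Restore the jumps in $[0,T]$ of modulus greater than $u$ one at a time, in increasing order of modulus. Their number $n_T$ has mean at most $K$. We claim that, with probability tending to one, Proposition \ref{p:jump}(iii) applies at every stage.

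When $(t,r)$ is restored, only jumps of modulus at most $|r|$ are present. By monotonicity of the local scale and the Mecke formula, the expected number of stages with $W(t)>\delta|r|$ is at most $K\sup_{x\ge u}\P(W_x>\delta x)$. This tends to $0$ by \eqref{Wsmall}. For any $\eta>0$, the expected number of stages violating the distance condition is at most
\[
 2\eta K+T\nu\{|r|>1:\ \tau(|r|)\ge\delta\eta T\}.
\]
If the last set is not empty, let $x_T$ be the least $x\ge1$ with $\tau(x)\ge\delta\eta T$. Then $x_T\to\infty$, and the last term is at most $(\delta\eta)^{-1}\tau(x_T)\bar\nu(x_T)\to0$. This proves the claim.

Thus $|R_T-R_T^u|\le C\eps\sqrt{n_T}\,U_T$ with probability tending to one. As $\eps$ is arbitrary, \eqref{step2} holds with $R_T-\E R_T^u$ in place of $R_T^u-\E R_T^u$. Letting $K=K_T\to\infty$ slowly enough, we obtain \eqref{imit}.

{\it Step 4.} Let primes denote an independent copy, and put $\bar U=(U_T^2+U_T'^2)^{1/2}$. Given the union of the jumps of both copies, $S_T-S_T'$ is a Rademacher sum with variance $\bar U^2$. By the Paley--Zygmund inequality, $|S_T-S_T'|\ge\bar U/2$ with conditional probability at least $3/16$. Using \eqref{imit}, we get
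\[
 \P(\bar U>xb_T)\le\tfrac{16}3\,\P\big(|\LL_T-\LL_T'|>xb_T/4\big)+o(1),\qquad x>0,
\]
and the same bound holds with $S$ in place of $\LL$. So tightness of either normalized family in (c) implies tightness of $U_T/b_T$. By \eqref{imit}, the two families then differ by $o_\P(1)$. This proves (c).

Finally, suppose that \eqref{clt} holds. Then \eqref{tail} holds by (a). If $M_\infty=\infty$, Step 4 shows that $U_T/\sqrt T$ is tight. This is impossible, since then $U_T^2/T\to\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:levy}(d)]
Take $y_n\to\infty$ with $\tau(y_n)\bar\nu(y_n)\ge c$. Fix $\theta\in(0,1)$ with $\theta>1-a_1/2$, so that $\tau(x)x^{-\theta}$ decreases to $0$. Let $x=x_n$ maximize $x^\theta\bar\nu(x)$ over $[1,y_n]$ up to a factor $2$. Then
\[
 x_n\to\infty,\qquad \tau(x)\bar\nu(x)\ge c/2,\qquad \int_{1<|r|<x}|r|\,d\nu\le Cx\bar\nu(x).
\]
For a small $\eps>0$ put $T=\eps/\bar\nu(x)$. Then $T\to\infty$ and $T\le C\eps\tau(x)=o(x)$. With probability at least $1/2$, we have $\sup_{[0,T]}|B^1|\le x$ and the jumps in $[0,T]$ with $1<|r_i|<x$ have total modulus at most $\sqrt\eps\,x$. We work on this event. The number of jumps of modulus at least $x$ is independent of it and is Poisson with mean $\eps$.

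If there is no such jump, the path $f=0$ gives $\LL_T\le C\eps\psi(x)$, and $U_T\le S_T\le C\sqrt\eps\,\psi(x)$. So \eqref{imit} would force $|c_T|\le C\sqrt\eps\,\psi(x)$ for large $n$. If there is exactly one such jump $r$, then $\LL_T\le CTq(|r|)\le C\eps\psi(|r|)$, because $\tau$ is non-decreasing, whereas $S_T\ge c\psi(|r|)$. For small $\eps$ we get $|\LL_T-S_T-c_T|\ge S_T/2\ge U_T/2$ with probability bounded away from zero. This contradicts \eqref{imit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stable}]
Let $\alpha>1-a/2$, which is \eqref{tail}, and put $b_T=T^{\gamma/\alpha}$. The subordinator $S$ satisfies the classical stable limit theorem with normalization $b_T$, and $U_T=O_\P(b_T)$. By \eqref{imit}, $\LL_T-S_T=c_T+o_\P(b_T)$. This proves case 2. We may take for $c_T$ a median of $\LL_T-S_T$, which is locally bounded in $T$.

With probability $1-O(K^{-\alpha})$, no jump in $[0,2T]$ exceeds $KT^{1/\alpha}$ in modulus. By Proposition \ref{p:jump}(i) and \eqref{Wsmall}, the defect of $\LL[0,2T]$ at $T$ is therefore $o_\P(b_T)$. Since $S$ is additive,
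\[
 c_{2T}-2c_T=o(b_T).
\]
If $\alpha<\gamma$, iteration along $T/2,T/4,\dots$ gives $c_T=o(b_T)$. If $\alpha>\gamma$, then $c_T/T\to\CC-\E S_1$ by Theorem \ref{t:lln} and ergodicity, and iteration along $2T,4T,\dots$ gives $c_T=(\CC-\E S_1)T+o(b_T)$. Cases 3 and 1 follow.

In case 4, self-similarity shows that $T^{-1-a/\alpha}\LL_T$ has the law of
\[
 \min_f\int_0^1\left[\lambda_Tf'^2+Q_T(f-B)\right],\qquad \lambda_T=T^{(2-a)/\alpha-2},\quad Q_T(x)=T^{-a/\alpha}Q(T^{1/\alpha}x).
\]
For every $\eps>0$ and large $T$ we have $|Q_T(x)-|x|^a|\le\eps(1+|x|^a)$ for all $x$. If $\alpha=1-a/2$, then $\lambda_T=1$. Otherwise $\lambda_T\to\infty$, so the oscillation of the minimizer tends to $0$. This gives the stated limits.
\end{proof}

\section{Gaussian processes: universal fluctuations}\label{s:gauss}

\subsection{Main result}

Let $B$ be a centered Gaussian process with stationary increments and
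$\E B(t)^2=\int_\R|e^{itu}-1|^2w(u)\,du$.
We assume that the spectral density $w$ is even, is positive and continuous on $(0,\infty)$, and satisfies, for some $\beta\in(0,1)$,
\begin{equation}\label{w}
\begin{aligned}
 w(u)&\le Cw(v)&&\text{for }\tfrac12\le u/v\le2,\\
 u^{3-\beta}w(u)&\le Cv^{3-\beta}w(v)&&\text{for }0<u\le v\le1,\\
 w(u)&\le Cu^{-1-\beta}&&\text{for }u\ge1 .
\end{aligned}
\end{equation}
These bounds hold if $w$ is regularly varying with index greater than $-3$ at zero and less than $-1$ at infinity. Put
\[
 \Delta_j=B(j+1)-B(j),\qquad V_T=\sum_{j=0}^{\lfloor T\rfloor-1}\Delta_j^2 .
\]

\begin{thm}\label{t:gauss}
Let $Q$ be any locally bounded penalty or the strip penalty. Then $\CC<\infty$, $\E\LL_T=\CC T+O(1)$, and
\begin{equation}\label{univ}
 \big\|\LL_T-\CC T-(V_T-\E V_T)\big\|_2=O(\sqrt T).
\end{equation}
The central limit theorem \eqref{clt} holds if and only if $\int_0^1u^4w(u)^2du<\infty$. If this integral diverges, then $\Var\LL_T\sim\Var V_T$ and $T^{-1}\Var V_T\to\infty$, so the standardized variables $\LL_T$ and $V_T$ differ by $o(1)$ in $L_2$.
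\end{thm}

For fractional Brownian motion $w(u)=c|u|^{-1-2H}$. The limit laws of $V_T$ are then classical; see \cite{BM,Taqqu} and \cite[Section 7.4]{NP}. They give the following.

\begin{cor}
Let $B$ be a fractional Brownian motion with $\E B(t)^2=|t|^{2H}$, and let $Q$ be as in Theorem \ref{t:gauss}. If $0<H<3/4$, then \eqref{clt} holds. Furthermore,
\[
 \frac{\LL_T-\CC T}{\sqrt{T\ln T}}\Rightarrow N\big(0,\tfrac9{16}\big)\quad\text{if }H=\tfrac34,\qquad
 \frac{\LL_T-\CC T}{T^{2H-1}}\Rightarrow Z_H\quad\text{if }\tfrac34<H<1,
\]
where $Z_H$ is a Rosenblatt variable with variance $2H^2(2H-1)/(4H-3)$.
\end{cor}

\subsection{Weak dependence of bridges}

The {\it bridge} of $B$ on $I$ is the restriction of $B$ to $I$ minus its chord. Let $\HH(I)$ be the closed linear span of its values, and let $\GG(I)$ be the $\sigma$-field they generate. Both increase with $I$.

We need a general fact of Gebelein type; compare \cite{CDP}. Let $\HH_j$ be closed subspaces of a Gaussian Hilbert space, and suppose that \eqref{bessel} holds for $\xi_j\in\HH_j$. Equivalently, the orthogonal projections $P_j$ on $\HH_j$ satisfy $\sum_j P_j\le K$. On the $n$-th Wiener chaos, $n\ge1$, the conditional expectation given $\HH_j$ acts as $P_j^{\otimes n}\le P_j\otimes{\rm Id}^{\otimes(n-1)}$. So the sum of these conditional expectations has norm at most $K$ on centered variables. Hence \eqref{bessel} holds for all $\sigma(\HH_j)$-measurable $\xi_j\in L_2$, and
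\begin{equation}\label{dual}
 \sum_j\Var\E(\xi\,|\,\HH_j)\le K\Var\xi,\qquad\xi\in L_2 .
\end{equation}

\begin{prop}\label{p:bridge}
The $\sigma$-fields $\GG[j\ell,(j+1)\ell]$, $j\in\mathbb Z$, satisfy \eqref{bessel} with one constant $K$ for all $\ell\ge1$.
\end{prop}

\begin{proof}
It suffices to consider finite linear combinations of bridge values on each interval. Such a combination is $\int B\,d\phi'$, where $\phi$ is continuous, piecewise linear and supported in the interval. Its variance is $\int|\hat\phi(u)|^2u^4w(u)\,du$. After rescaling time by $\ell$, we must show that
\[
 \int\Big|\sum_j\hat\phi_j\Big|^2\rho\le K\sum_j\int|\hat\phi_j|^2\rho,\qquad \rho(u)=u^4w(u/\ell),
\]
for $\phi_j$ supported in $[j,j+1]$. Put $\rho_+(u)=\rho(\max(|u|,1))$. By \eqref{w}, uniformly in $\ell\ge1$,
\[
 \rho\le C\rho_+,\qquad \rho_+(u)\le C\rho_+(v)(1+|u-v|)^C .
\]
Let $k$ be a smooth even probability density supported in $[-\frac12,\frac12]$. Then $\rho_+\asymp\rho_+*|\hat k|^2$, so
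\[
 \int|\hat\phi|^2\rho_+\asymp\int\rho_+(v)\,\big\|\phi*(ke^{iv\cdot})\big\|_{L_2(\R)}^2\,dv .
\]
At any point at most two of the functions $\phi_j*(ke^{iv\cdot})$ are non-zero. This proves the required inequality with $\rho_+$ on the right side.

To return to $\rho$, note that $\phi_j*k$ is supported in an interval of length $2$. Thus $\sup|\hat\phi_j\hat k|^2\le\pi^{-1}\int|\hat\phi_j\hat k|^2$, and $[-1,1]$ carries at most the fraction $2/\pi<1$ of this integral. Since $\hat k\ge\cos\frac12$ on $[-1,1]$ and $\hat k$ decreases rapidly,
\[
 \rho(1)\int_{-1}^1|\hat\phi_j|^2\le C\rho(1)\int_{|u|>1}|\hat\phi_j\hat k|^2\le C\int_{|u|>1}|\hat\phi_j|^2\rho. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:gauss}}

{\it Step 1: the quadratic sum.} Let $r(k)=\E\Delta_0\Delta_k$. The spectral density of $(\Delta_j)$ on $[-\pi,\pi]$ is $4\sin^2(u/2)\sum_kw(u+2\pi k)$. It lies between $cu^2w(u)$ and $u^2w(u)+C\le C'|u|^{\beta-1}$. By the Hausdorff--Young inequality, $r\in\ell_p$ for some finite $p$. Hence, for some $\eps>0$,
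\[
 \Var V_n=2\sum_{|k|<n}(n-|k|)r(k)^2=O(n^{2-\eps}).
\]
Moreover, $n^{-1}\Var V_n$ increases to $2\sum r(k)^2$, which is finite if and only if $\int_0^1u^4w^2<\infty$.

\smallskip
{\it Step 2: the cost of pinning.} Let $b_j$ be the bridge on $[j,j+1]$. Since $\E(B(t)-B(s))^2\le C|t-s|^\beta$ for $|t-s|\le1$, for an integer $p\ge3/\beta$ the variable
\[
 \xi_j=\iint_{[j,j+1]^2}\frac{(b_j(t)-b_j(s))^{2p}}{|t-s|^3}\,ds\,dt
\]
belongs to a finite sum of Wiener chaoses. The Garsia--Rodemich--Rumsey inequality \cite{GRR} gives $(b_j(t)-b_j(s))^{2p}\le C\xi_j|t-s|$. Let $g$ be the polygonal interpolation of $B$ with $\lfloor C\xi_j\rfloor+1$ equal steps on $[j,j+1]$. Then
\[
 g(j)=B(j),\qquad|g-B|\le1,\qquad \EE_{[j,j+1]}(g)\le CY_j,\qquad Y_j:=1+\Delta_j^2+\xi_j^2 .
\]
Put $Z_n=\sum_{j=0}^{n-1}(Y_j-\E Y_j)$. Step 1, Proposition \ref{p:bridge} and the equivalence of moments on a finite sum of chaoses give $\|Z_n\|_k\le C_kn^{1-\eps}$ for all $k$ and some $\eps>0$. So, for large $k$,
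\[
 \E\sup_n(Z_n-n)_+^2\le\sum_nn^{2-k}\,\E|Z_n|^k<\infty .
\]
For locally bounded $Q$, Proposition \ref{p:pin} gives
\[
 G_0\le C_R+\sup_{n\ge1}\Big(C\sum_{j=0}^{n-1}Y_j-n\inf_{|x|\ge R-1}Q(x)\Big),
\]
where $C$ does not depend on $R$. Hence $G_0\in L_2$ for large $R$. For the strip penalty, $G_0\le CY_0$. The mirror versions are treated in the same way.

For an interval with integer ends, let $\LL^\circ(I)$ be the least energy under the condition $f=B$ at both ends. We have shown that $\|\LL^\circ(I)-\LL(I)\|_2\le C$. Since $\LL\le\LL^\circ$, $\LL$ is superadditive and $\LL^\circ$ is subadditive, the defects of both are bounded in $L_2$, and
\[
 \E\LL_n\le\CC n\le\E\LL^\circ[0,n]\le\E\LL_n+C .
\]
Also $\|\LL_{n+1}-\LL_n\|_2\le C$. Thus $\E\LL_T=\CC T+O(1)$, and it suffices to consider integer $T=n$.

\smallskip
{\it Step 3: universality.} Put
\[
 F(I)=\LL^\circ(I)-\sum_{[j,j+1]\subset I}\Delta_j^2 .
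\]
Add an affine function of slope $v$ to both $B$ and $f$. For $I=[s,t]$, each of the two terms in $F(I)$ increases by $2v(B(t)-B(s))+v^2(t-s)$. Hence $F(I)$ is $\GG(I)$-measurable. Its defects are those of $\LL^\circ$. Propositions \ref{p:dyad} and \ref{p:bridge} yield
\begin{equation}\label{block}
 \Var(F[0,n]-\Sigma_m)\le C2^{-m}n,\qquad\Var\Sigma_0\le Cn .
\end{equation}
This proves \eqref{univ}, and with it all the assertions for $\int_0^1u^4w^2=\infty$.

\smallskip
{\it Step 4: asymptotic normality.} Let $\int_0^1u^4w^2<\infty$. By \eqref{block}, it suffices to show that $V_n+\Sigma_m$ is asymptotically normal for each fixed $\ell=2^m$. By Proposition \ref{p:bridge} we may also replace $F[0,\ell]$ by an $L_2$-close polynomial in finitely many bridge values. Up to a remainder bounded in $L_2$, we then have a partial sum of a polynomial function of a stationary Gaussian vector sequence. Its $j$-th vector consists of bridge values and unit increments on $[j\ell,(j+1)\ell]$.

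The spectral density of a linear combination of the bridge coordinates is a periodization of $|\hat\phi(u)|^2u^4w(u)$. This function is continuous on $\R$ and is $O(|u|^{-1-\beta})$, so the periodization is continuous. Together with Step 1, this shows that all covariances of the vector sequence are square summable.

Expand the polynomial in Wiener chaoses. The first chaos involves only bridge coordinates. Its partial sums are Gaussian, and their variance divided by $n$ converges, by Fej\'er's theorem. The vector Breuer--Major theorem \cite[Theorem 4]{Arc} states that square summability of the covariances implies asymptotic normality for functions of Hermite rank at least two. It applies to each of the other components. By the Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP}, components in distinct fixed chaoses with convergent variances and normal limits have a jointly normal limit. So their sum is asymptotically normal.

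\smallskip
{\it Step 5: positivity of the variance.} By \eqref{w}, $1/w(u)\le C(|u|^N+|u|^{-N})$ for some integer $N$. Choose a smooth $\chi$ supported in $(0,1)$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$, whose moments of orders $0,\dots,N$ vanish. Then $|\hat\chi|^2/w$ is bounded and decreases rapidly. The spectral representation of $B$ therefore provides variables $\zeta_j$ in its Gaussian space such that
\[
 \E\zeta_jB(t)=\chi(t-j),\qquad \E\zeta_j\zeta_k=\frac1{4\pi^2}\int e^{i(j-k)u}\,\frac{|\hat\chi(u)|^2}{w(u)}\,du .
\]
The sequence $(\zeta_j)$ has a bounded spectral density, so \eqref{dual} applies to the spaces $\R\zeta_j$. Each $\zeta_j$ is independent of the values of $B$ outside $(j,j+1)$. By \eqref{pos} and stationarity,
\[
 K\Var\LL_n\ge n\,\E\big(\E(\LL_1\,|\,\zeta_0)-C\big)_+^2 .
\]
Write $B=\tilde B+\zeta_0\chi/\E\zeta_0^2$ with $\tilde B$ independent of $\zeta_0$. By \eqref{osc} and Fatou's lemma, $\E(\LL_1\,|\,\zeta_0=z)\to\infty$ as $z\to\infty$. Hence $\sigma>0$. \qed

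\section{Addendum: Proof of Theorem \ref{t:lln}}\label{s:add}

The process $-\LL$ is stationary, subadditive and non-positive. Fekete's lemma and Kingman's theorem \cite{King} give the convergence of the means and an a.s.\ limit with mean $\CC$. Monotonicity in $T$ extends this from integer to real $T$. Let $\CC<\infty$. Convergence in $L_1$ then follows from Scheff\'e's lemma.

We first construct a stationary approximation with additional randomness, by Krylov--Bogolyubov averaging. Let $f_T$ be a minimizer on $[0,T]$, extended by constants, and let $\xi$ be an independent uniform point of $[0,T]$. Consider the pair
\[
 \big(\theta_\xi B,\ f_T(\xi+\cdot)-B(\xi)\big)\in D(\R)\times C(\R).
\]
Its first component has the law of $B$. Its second component $f$ satisfies $\E\int_{-n}^nf'^2\le2n\CC$ and
\begin{equation}\label{cost}
 \E\int_0^1f'^2+\E Q(f(0))\le\CC .
\end{equation}
So the laws of these pairs are tight. Let $(B,f)$ have a limit law. By lower semicontinuity it satisfies \eqref{cost}. It is also invariant under the maps $(B,f)\mapsto(\theta_sB,f(s+\cdot)-B(s))$. Indeed, before the limit such a map only replaces $\xi$ by $\xi+s$, and the map is a.s.\ continuous because $B$ has no fixed discontinuities.

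We now remove the additional randomness. For $p\in(0,1)$ let $X_p(B)$ be the $p$-quantile of the conditional law of $f(0)$ given $B$. The processes $B$ and $\theta_tB$ generate the same $\sigma$-field. So, by invariance, $h_p(t)=B(t)+X_p(\theta_tB)$ is the conditional $p$-quantile of $f(t)$. The quantile coupling minimizes the mean square distance between two laws on the line. Hence
\[
 \int_0^1\E Q(X_p)\,dp=\E Q(f(0)),\qquad
 \int_0^1\frac{\E(h_p(t)-h_p(0))^2}{t^2}\,dp\le\frac{\E(f(t)-f(0))^2}{t^2}\le\E\int_0^1f'^2 .
\]
Along $t=2^{-n}$ the quantity $t^{-2}\,\E(h_p(t)-h_p(0))^2$ increases to a limit $k_p$, by stationarity and convexity. By monotone convergence and \eqref{cost}, there is $p$ with $k_p+\E Q(X_p)\le\CC$.

On each unit interval, the kinetic energies of the dyadic polygonal interpolations of $h_p$ increase, and their means tend to $k_p$. Thus the interpolations converge a.s.\ to a locally absolutely continuous $\wf$ with $\E\int_0^1\wf\,'^2\le k_p$, equal to $h_p$ at dyadic times. Approximating $X_p$ in probability by continuous functionals shows that $h_p$ is stochastically continuous. So $\wf(t)=h_p(t)$ a.s.\ for every $t$, and $\wf$ is a stationary approximation with $\E\EE_{[0,1]}(\wf)\le\CC$.

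By Birkhoff's theorem, $T^{-1}(\EE_{[0,T]}(\wf)-\LL_T)$ converges a.s.\ and in $L_1$. The limit is non-negative and has mean $\E\EE_{[0,1]}(\wf)-\CC\le0$. Hence both the limit and its mean are zero. \qed

\section{Concluding remark}

Two restrictions remain. Theorem \ref{t:levy} allows every L\'evy process, but it does not cover penalties growing faster than every power. Theorem \ref{t:gauss} allows any growth of the penalty, but it assumes \eqref{w}. Some assumption on the process is needed there, since a Gaussian process with stationary increments may have locally unbounded paths, and then no function stays in the strip. We do not know the weakest assumption on the spectral measure under which \eqref{univ} holds for all the penalties of Theorem \ref{t:gauss}.

\end{document}
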